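\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lk}{\mathsf{L}}
\newcommand{\RD}{\mathfrak{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\X}{\bm{X}}

\begin{document}
\title{Closed-Form Rate-Distortion-Leakage Tradeoff\\for Single- and Multi-Server Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In lossy weakly-private information retrieval, a user lowers the download rate by accepting some distortion in the retrieved file and some probability that its index is guessed. For one server and infinitely large files, Yakimenka, Lin, Rosnes, and Kliewer expressed the optimal rate as the value of an optimization problem, and asked for a closed form and for an extension to several servers. We obtain the following results. i) For one server, we give a closed form for every finite-alphabet memoryless source and distortion measure, and an exact reduction to ordinary lossy compression for every finite file size. We also show that compressing $k$ files to a common distortion is optimal at leakage $1/k$, for all $k$ and all database sizes, if and only if the square root of the rate-distortion function is convex. ii) We determine the optimal tradeoff for any number of replicated servers, up to half of which may collude. The converse holds for every file size and assumes no structure on the queries or answers. At zero distortion, it settles the capacity of multi-server weakly-private information retrieval under maximal leakage in this range, which includes any number of noncolluding servers and files.
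\end{abstract}

\begin{IEEEkeywords}
capacity, colluding servers, lossy compression, maximal leakage, private information retrieval, rate-distortion theory, submodularity.
\end{IEEEkeywords}

\section{Introduction}

Private information retrieval (PIR), due to Chor \emph{et al.}~\cite{Chor}, lets a user download one of $\M$ files while the servers learn nothing about its index. With one server, the whole database has to be downloaded. With $\N$ replicated servers, any $\T$ of which may collude, Sun and Jafar~\cite{SJ17,SJ18} showed that the optimal download is $1+\T/\N+\dots+(\T/\N)^{\M-1}$ times the file size.

Weakly-private information retrieval (WPIR)~\cite{Lin19,Samy} reduces this cost by letting some information about the index leak. Under the maximal leakage (MaxL) metric~\cite{Issa}, the single-server capacity was found by Lin \emph{et al.}~\cite{LinSingle}. For several servers, schemes were given in~\cite{LinMulti,Zhou}. Qian \emph{et al.}~\cite{Qian} improved them by mixing a perfectly private protocol with a direct download from one server. This idea was carried over to unequally trusted servers by Zhao \emph{et al.}~\cite{Zhao} and to colluding servers by Anand \emph{et al.}~\cite{Anand25}. The resulting rates are known to be optimal within particular families of schemes~\cite{Zhao,Anand26}. The information-theoretic converse in~\cite{LinMulti} restricts the query and answer alphabets and was shown to be tight for two servers and two files, while the capacity result in~\cite{Chen} concerns a different metric. To our knowledge, the general multi-server capacity under MaxL has remained open; see the discussion in~\cite[Sec.~I]{Anand26}.

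Yakimenka \emph{et al.}~\cite{YLRK} introduced lossy WPIR (LWPIR), in which the file may also be reconstructed with distortion. Their main result~\cite[Thm.~2]{YLRK} gives the optimal single-server rate for an infinite file size as a minimum over all query distributions on $\M+3$ queries and over $\M(\M+3)$ distortion values. They evaluated it in closed form at the two extreme leakage levels. They also showed by examples that composing WPIR with a lossy compressor (WPIR+LC) can be suboptimal. Among the problems they left open are to find a closed form at every leakage level, to identify the distortion measures for which WPIR+LC is optimal when the leakage is the reciprocal of an integer, and to treat several noncolluding or colluding servers.

Our contributions are as follows.
\begin{enumerate}
\item[i)] For one server, we solve the first two problems (Theorems~\ref{thm:closed} and~\ref{thm:sqrt}). Both solutions come from an exact description of the tradeoff that is valid for every file size, finite or infinite (Theorem~\ref{thm:single}).
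\item[ii)] We determine the optimal tradeoff for an infinite file size whenever $\N\ge2\T$ (Theorem~\ref{thm:multi}). Together with i), this covers every number of noncolluding servers. As a special case, the MaxL tradeoffs achieved in~\cite{Qian,Zhao,Anand25} for replicated storage are optimal among \emph{all} schemes in this range (Corollaries~\ref{cor:wpir} and~\ref{cor:hetero}).
\end{enumerate}

For i), we split each query along the level sets of its posterior. This is the standard layer-cake decomposition. Posteriors that are uniform on a subset are likewise extremal in the lossless problem~\cite{LinSingle} and in the bounds relating entropy to error probability~\cite{FM}.

For ii), the main work is the converse. It starts from the entropy recursion of Sun and Jafar~\cite{SJ17,SJ18}, which telescopes under perfect privacy and leaves a remainder otherwise. We truncate all answer entropies at a common level and show that the remainder then defines a randomized rule for guessing the index. The leakage constraint bounds the success probability of this rule, and the resulting bound on the rate is tight. The range $\N/2<\T<\N$ is not settled here, and we show that our formula can fail there.

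Section~\ref{sec:prelim} sets up the problem, and Section~\ref{sec:schemes} describes the schemes. The optimal tradeoffs for one server and for several servers are given in Sections~\ref{sec:single} and~\ref{sec:multi}, each followed by examples. Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Preliminaries and Problem Statement}
\label{sec:prelim}

\subsection{Notation}

We write $[n]\triangleq\{1,\dots,n\}$, with $[0]=\emptyset$, and $[x]_+\triangleq\max\{x,0\}$. Sets are calligraphic and system parameters are sans serif. Entropy $H$ and mutual information $I$ are in bits, and $H_{\mathrm b}$ is the binary entropy function. For index sets $\cS$ and $\cB$, we put $\X^{\cS}\triangleq(\X^{(m)})_{m\in\cS}$, $Q_{\cB}\triangleq(Q_n)_{n\in\cB}$, and $A_{\cB}\triangleq(A_n)_{n\in\cB}$. The symbol $\E_{\cT}$ denotes the uniform average over all $\cT\subseteq[\N]$ of size $\T$. Such sets are called \emph{coalitions}.

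\subsection{System Model}

Each of $\N$ servers stores the same $\M\ge2$ files $\X^{(1)},\dots,\X^{(\M)}$ of $\beta$ symbols each. All symbols are independent with a common distribution $P_X$ on a finite alphabet $\mathcal X$. The desired index $M$ is uniform on $[\M]$. The user holds a finite-valued random variable $U$, independent of the files, which consists of $M$ and all private randomness.

Server $n$ receives a query $Q_n=Q_n(U)$ and returns an answer $A_n=A_n(Q_n,\X^{[\M]})$. The answer is a word of a binary prefix code that may depend on $Q_n$. A server that is not used returns the empty word. The user outputs an estimate $\hat\X=\hat\X(U,A_{[\N]})\in\hat{\mathcal X}^\beta$, where $\hat{\mathcal X}$ is finite.

For $\N=1$ and uniform $P_X$, this is the model of~\cite{YLRK}. Access to all of $U$ does not help the decoder there, because the conditional distribution of the files given $(U,A_1)$ depends only on $(Q_1,A_1)$.

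\subsection{Download Rate, Distortion, and Information Leakage}

Let $d\colon\mathcal X\times\hat{\mathcal X}\to[0,\infty)$ be a distortion measure. We assume $\min_{\hat x}d(x,\hat x)=0$ for all $x$, which only shifts all average distortions by a constant. With $|A_n|$ the length of $A_n$, the download rate and distortion of a scheme are
\[
R\triangleq\frac1\beta\sum_{n\in[\N]}\E|A_n|,\qquad
D\triangleq\frac1\beta\sum_{i\in[\beta]}\E\, d\bigl(X_i^{(M)},\hat X_i\bigr).
\]
The best probability with which a coalition $\cT$ can guess $M$, and the leakage of the scheme, are
\[
L_{\cT}\triangleq\sum_{q}\max_{m\in[\M]}\Prob[M=m,Q_{\cT}=q],\qquad L\triangleq\E_{\cT}L_{\cT}.
\]
The MaxL to $\cT$ equals $\log_2(\M L_{\cT})$. Our optimal schemes leak equally to all coalitions, so the theorems are unchanged if $L$ is defined as $\max_{\cT}L_{\cT}$. Noncolluding servers correspond to $\T=1$, and $\T=\N$ is equivalent to a single server.

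For $\D\ge0$ and $1/\M\le\Lk\le1$, let $R^*(\D,\Lk;\beta)$ be the infimum of $R$ over all schemes with $D\le\D$ and $L\le\Lk$. We write $R^*(\D,\Lk)=R^*(\D,\Lk;\infty)$ for its limit as $\beta\to\infty$. The existence of the limit is part of the theorems below.

Let $\RD(\D)\triangleq\min\{I(X;\hat X)\colon\E\,d(X,\hat X)\le\D\}$ be the rate-distortion function. We use two known results.

\begin{fact}[{\cite[Ch.~7]{CK}}]\label{fact:rd}
The function $\RD$ is convex, continuous, and nonincreasing on $[0,\infty)$, and it is zero for large $\D$. Any estimate of $n$ source symbols with average distortion $\D$ has mutual information at least $n\RD(\D)$ with them. For each $\D\ge0$, there are codebooks of block length $n$ and rate tending to $\RD(\D)$ that contain, with probability tending to one, a word within distortion $\D$ of the source block.
\end{fact}

\begin{fact}[\cite{SJ17,SJ18}]\label{fact:pir}
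Let $1\le\T<\N$, and define
\begin{equation}\label{eq:c}
\theta\triangleq\T/\N,\qquad c\triangleq\theta+\theta^2+\dots+\theta^{\M-1}.
\end{equation}
Over any sufficiently large finite field, there is a protocol that retrieves one of $\M$ messages of $\N^{\M}$ symbols without error and downloads $1+c$ times the message size, such that the queries to each coalition are independent of the desired index.
\end{fact}

We denote by $\RD(\D;n)$ the least expected length per symbol of a prefix-coded lossy compressor with block length $n$ and average distortion at most $\D$, with time-sharing allowed. It is convex and piecewise linear in $\D$. Fact~\ref{fact:rd} gives
\begin{equation}\label{eq:finite}
\RD(\D)\le\RD(\D;n)\quad\text{and}\quad\lim_{n\to\infty}\RD(\D;n)=\RD(\D)\triangleq\RD(\D;\infty),
\end{equation}
where, for the limit, blocks with no close codeword are flagged and sent uncompressed.

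\section{Time-Sharing Between Retrieval Modes}
\label{sec:schemes}

\subsection{Allocating the Distortion}

Suppose that one retrieval mode is used with probability $\alpha$ and downloads $a$ bits per compressed bit of the desired file, and that a second mode is used otherwise and downloads $b$ bits. The best split of the distortion gives the rate
\begin{equation}\label{eq:Psi}
\Psi_\alpha(\D;a,b)\triangleq\min_{\substack{\D_1,\D_2\ge0\\ \alpha\D_1+(1-\alpha)\D_2\le\D}}\bigl\{\alpha a\,\RD(\D_1)+(1-\alpha)b\,\RD(\D_2)\bigr\}.
\end{equation}
This curve can be read off from $\RD$. For $\lambda\ge0$, put
\[
\phi(\lambda)\triangleq\min_{\D\ge0}\{\RD(\D)+\lambda\D\}.
\]
Every nonnegative, convex, lower semicontinuous, and nonincreasing function $F$ on $[0,\infty)$ satisfies the Legendre duality relation
\begin{equation}\label{eq:dual}
F(\D)=\sup_{\lambda\ge0}\Bigl\{\inf_{\D'\ge0}\bigl(F(\D')+\lambda\D'\bigr)-\lambda\D\Bigr\}.
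\end{equation}
Hence
\begin{equation}\label{eq:Psidual}
\Psi_\alpha(\D;a,b)=\sup_{\lambda\ge0}\bigl\{\alpha a\,\phi(\lambda/a)+(1-\alpha)b\,\phi(\lambda/b)-\lambda\D\bigr\}.
\end{equation}
The curve is traced by taking $\D_1$ and $\D_2$ where $\RD$ has slopes $-\lambda/a$ and $-\lambda/b$.

\subsection{A Scheme for One Server}

The following scheme is the random-subset scheme of~\cite{LinSingle,YLRK} with a distortion that depends on the subset size. Let $\bm w=(w_1,\dots,w_{\M})$ be a probability vector. The user draws $k$ according to $\bm w$ and sends a uniformly random set $\cI\ni M$ of size $k$. The server compresses the $k\beta$ symbols of $\X^{\cI}$ jointly to distortion $\D_k$. Given $\cI$, the index $M$ is uniform on $\cI$. Therefore,
\begin{equation}\label{eq:subset}
R=\sum_kw_k\,k\,\RD(\D_k;k\beta),\qquad D\le\sum_kw_k\D_k,\qquad L=\sum_k\frac{w_k}{k}.
\end{equation}

\subsection{A Scheme for Several Servers}

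The next scheme is a lossy version of those in~\cite{Qian,Anand25}.

\begin{prop}\label{prop:ach}
Let $\T<\N$ and $0\le\delta\le1$. There are schemes with distortion at most $\D$ and with $L_{\cT}=(1+\delta\theta(\M-1))/\M$ for every coalition, whose rates tend to $\Psi_\delta(\D;1,1+c)$ as $\beta\to\infty$.
\end{prop}

\begin{IEEEproof}
Let $\D_1,\D_2$ attain $\Psi_\delta(\D;1,1+c)$. With probability $\delta$, the user asks one uniformly chosen server for file $M$ compressed to distortion $\D_1$. Otherwise, the user sends the queries of Fact~\ref{fact:pir}. The servers then compress each file with a common codebook for distortion $\D_2$ from Fact~\ref{fact:rd}, and apply the protocol to the padded codeword indices, segment by segment. If some file has no close codeword, which is signaled by one bit, the first server sends the whole database instead. This event has vanishing probability, so the rate and distortion are as stated.

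A coalition learns $M$ when it contains the directly queried server, which has probability $\delta\theta$. In all other cases its queries are independent of $M$. Thus $L_{\cT}=\delta\theta+(1-\delta\theta)/\M$.
\end{IEEEproof}

\section{The Optimal Rate-Distortion-Leakage Tradeoff for a Single Server}
\label{sec:single}

Throughout this section, $\N=\T=1$.

\subsection{Minimum Download Rate}

Random subsets are optimal for every file size.

\begin{theorem}\label{thm:single}
For every finite or infinite $\beta$,
\begin{equation}\label{eq:single}
R^*(\D,\Lk;\beta)=\min\Biggl\{\sum_{k\in[\M]}w_k\,k\,\RD(\D_k;k\beta)\colon\ \sum_{k\in[\M]}\frac{w_k}{k}=\Lk,\ \sum_{k\in[\M]}w_k\D_k\le\D\Biggr\},
\end{equation}
where the minimum is over probability vectors $\bm w$ and numbers $\D_k\ge0$. Some minimizer uses at most three subset sizes.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:single}.
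\end{IEEEproof}

Thus, at a finite file size, the only unknown is the performance of ordinary lossy compressors of lengths $\beta,2\beta,\dots,\M\beta$. For an infinite file size, the query distribution and the distortion variables can be eliminated altogether. Call a pair of integers $(i,j)$ \emph{admissible} if $1\le i<j\le\M$ and $i\le1/\Lk\le j$. For such a pair, let
\[
\alpha_{ij}\triangleq\frac{i(j\Lk-1)}{j-i},
\]
which is the solution of $\alpha/i+(1-\alpha)/j=\Lk$.

\begin{theorem}\label{thm:closed}
For every source and distortion measure,
\begin{equation}\label{eq:closed}
R^*(\D,\Lk)=\sup_{\lambda\ge0}\ \min_{(i,j)\textnormal{ admissible}}\bigl\{\alpha_{ij}\,i\,\phi(\lambda/i)+(1-\alpha_{ij})\,j\,\phi(\lambda/j)-\lambda\D\bigr\}.
\end{equation}
Equivalently, $R^*(\cdot,\Lk)$ is the lower convex envelope of the finitely many curves $\Psi_{\alpha_{ij}}(\cdot\,;i,j)$.
\end{theorem}

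\begin{IEEEproof}
By~\eqref{eq:single}, $R^*(\cdot,\Lk)$ is nonincreasing, and it is convex because $\RD$ is. It is lower semicontinuous because the $\D_k$ may be restricted to a compact interval. Moreover,
\[
\inf_{\D\ge0}\bigl\{R^*(\D,\Lk)+\lambda\D\bigr\}=\min_{\bm w\colon\sum_kw_k/k=\Lk}\ \sum_kw_k\,k\,\phi(\lambda/k).
\]
The feasible $\bm w$ form a polytope defined by nonnegativity and two equations. Each vertex therefore has at most two nonzero entries, and equals $(w_i,w_j)=(\alpha_{ij},1-\alpha_{ij})$ for an admissible pair. Now~\eqref{eq:dual} gives~\eqref{eq:closed}.

For the second statement, the convex function $R^*(\cdot,\Lk)$ lies below each of the curves, and hence below their envelope. Conversely, take a minimizer of~\eqref{eq:single} with $\sum_kw_k\D_k=\D$ and write $\bm w$ as a convex combination of vertices. This expresses $(\D,R^*(\D,\Lk))$ as a convex combination of points on or above the curves.
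\end{IEEEproof}

\subsection{Optimality of WPIR Composed With Lossy Compression}

At leakage $1/k$, the WPIR+LC scheme has rate $k\RD(\D)$. Its optimality is decided by a single property of $\RD$.

\begin{theorem}\label{thm:sqrt}
For a given source and distortion measure, the following are equivalent.
\begin{enumerate}
\item[a)] The function $\sqrt{\RD}$ is convex.
\item[b)] For all $\M$, $\D$, $k\in[\M-1]$, and $\frac1{k+1}\le\Lk\le\frac1k$,
\[
R^*(\D,\Lk)=\Psi_\alpha(\D;k,k+1),\qquad\alpha=k\bigl((k+1)\Lk-1\bigr).
\]
\item[c)] For all $\M$, $\D$, and $k\in[\M]$, we have $R^*(\D,1/k)=k\RD(\D)$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:sqrt}.
\end{IEEEproof}

\subsection{Example 1: Binary Data With Hamming Distortion}

For uniform bits, $\RD(\D)=1-H_{\mathrm b}(\D)$ on $[0,1/2]$. With $x=[1-2\D]_+$,
\[
\RD(\D)\ln2=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}.
\]
So $\sqrt{\RD}$ is the Euclidean norm of a sequence of nonnegative convex functions of $\D$, and is convex. With $k$ and $\alpha$ as in Theorem~\ref{thm:sqrt}, the optimal tradeoff for any number of files is
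\begin{align*}
\D&=\frac{\alpha}{1+2^{\lambda/k}}+\frac{1-\alpha}{1+2^{\lambda/(k+1)}},\\
R^*&=\alpha k\Bigl(1-H_{\mathrm b}\Bigl(\frac1{1+2^{\lambda/k}}\Bigr)\Bigr)+(1-\alpha)(k+1)\Bigl(1-H_{\mathrm b}\Bigl(\frac1{1+2^{\lambda/(k+1)}}\Bigr)\Bigr),
\end{align*}
for $0\le\lambda\le\infty$. In particular, the query distribution chosen in~\cite[Example~1]{YLRK} for $\M=3$ and $\Lk=5/12$ is globally optimal.

\subsection{Example 2: $\K$-ary Data With Hamming Distortion}

Let the source be uniform on $\K\ge3$ symbols, and put $\pi=1/\K$ and $x=1-\pi-\D\ge0$. Then $\RD(\D)$ is the binary relative entropy between $\pi+x$ and $\pi$, so
\[
\RD(\D)\ln2=\frac{x^2}{2\pi(1-\pi)}-\frac{(1-2\pi)x^3}{6\pi^2(1-\pi)^2}+O(x^4).
\]
For small $x>0$, the ratio $\sqrt{\RD}/x$ is below its limit at $x=0$. This is impossible for a convex function of $x$ that vanishes at zero. Hence statement c) of Theorem~\ref{thm:sqrt} fails for every $\K\ge3$.

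For $\M=3$ and $\Lk=1/2$, Theorem~\ref{thm:closed} gives the lower convex envelope of $2\RD$ and $\Psi_{1/4}(\cdot\,;1,3)$. This curve was shown to be achievable for $\K=64$ in~\cite[Example~2]{YLRK}. It is therefore the exact tradeoff.

\section{The Optimal Rate-Distortion-Leakage Tradeoff for Multiple Servers}
\label{sec:multi}

\subsection{Minimum Download Rate}

When at most half of the servers collude, two modes always suffice, whatever the shape of $\RD$.

\begin{theorem}\label{thm:multi}
Let $\N\ge2\T$, let $\theta$ and $c$ be as in~\eqref{eq:c}, and put
\[
\delta\triangleq\min\Bigl\{1,\frac{\M\Lk-1}{\theta(\M-1)}\Bigr\}.
\]
For every source and distortion measure,
\begin{equation}\label{eq:multi}
R^*(\D,\Lk)=\Psi_\delta(\D;1,1+c)
=\sup_{\lambda\ge0}\Bigl\{\delta\,\phi(\lambda)+(1-\delta)(1+c)\,\phi\Bigl(\frac{\lambda}{1+c}\Bigr)-\lambda\D\Bigr\}.
\end{equation}
Moreover, $R^*(\D,\Lk;\beta)\ge\Psi_\delta(\D;1,1+c)$ for every finite $\beta$.
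\end{theorem}

Achievability is Proposition~\ref{prop:ach}. The converse is proved in Appendix~\ref{app:multi}, and we outline it here. Let $r(U)$ be the information per symbol that the answers carry about the desired file. For each threshold $\tau>0$, we let a coalition guess the index by comparing the entropies of its answers, truncated at $\tau$, when different sets of files are unknown. Bounding the success probability of this guess by the leakage gives
\begin{equation}\label{eq:threshold}
R\ge\E\bigl[r(U)+c\min\{r(U),\tau\}\bigr]-c\tau\,\frac{\M\Lk-1}{\theta(\M-1)}.
\end{equation}
Taking $\tau$ to be an upper $\delta$-quantile of $r(U)$ splits this bound into the two terms of $\Psi_\delta$.

The WPIR capacity is the largest asymptotic ratio of the file size to the expected download, for uniform files retrieved without error.

\begin{cor}\label{cor:wpir}
Let $\N\ge2\T$. If the MaxL to every coalition is at most $\rho$ bits, the WPIR capacity is
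\[
\Biggl(1+\Bigl[1-\frac{\N}{\T}\cdot\frac{2^\rho-1}{\M-1}\Bigr]_+\sum_{t=1}^{\M-1}\Bigl(\frac{\T}{\N}\Bigr)^t\Biggr)^{-1}.
\]
It is unchanged if a vanishing error probability is allowed.
\end{cor}

\begin{IEEEproof}
Apply Theorem~\ref{thm:multi} with Hamming distortion, $\D=0$, and $\Lk=\min\{1,2^\rho/\M\}$. A vanishing error probability implies a vanishing distortion, and $\Psi_\delta$ is continuous at $\D=0$.
\end{IEEEproof}

\begin{cor}\label{cor:hetero}
Let $\T=1$ and $\N\ge2$, and impose a separate constraint $L_{\{n\}}\le\Lk_n$ on each server, where $1/\M\le\Lk_n\le1$. The minimum download rate for an infinite file size is~\eqref{eq:multi} with $\Lk=\frac1\N\sum_n\Lk_n$.
\end{cor}

\begin{IEEEproof}
The converse of Theorem~\ref{thm:multi} uses only the average leakage. For achievability, choose $0\le\delta_n\le(\M\Lk_n-1)/(\M-1)$ with $\sum_n\delta_n=\delta$. In Proposition~\ref{prop:ach}, send the direct request to server $n$ with probability $\delta_n$.
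\end{IEEEproof}

\subsection{Example 1 (Continued)}

For uniform bits and $\N\ge2\T$, the optimal distortions in the two modes are $\D_1=(1+2^\lambda)^{-1}$ and $\D_2=(1+2^{\lambda/(1+c)})^{-1}$. They differ for $0<\lambda<\infty$. Hence, for $0<\delta<1$ and $0<\D<1/2$, compressing to a common distortion and then running an optimal WPIR scheme is strictly suboptimal. For instance, let $\N=\M=2$, $\T=1$, and $\Lk=5/8$, so that $\delta=c=1/2$. The choice $\lambda=3$ gives $\D=7/45$ and $R^*\approx0.457$, whereas the composition has rate $\frac54\RD(\D)\approx0.471$.

\subsection{Example 3: A Colluding Majority}
\label{sec:majority}

The condition $\N\ge2\T$ cannot be relaxed to $\N\ge2\T-1$. Take uniform bits, $\D=0$, $\N=3$, $\T=2$, and $\M=5$. The user asks one random server for a random pair of files containing the desired one. This scheme has rate $2$ and leakage $\frac23\cdot\frac12+\frac13\cdot\frac15=\frac25$. At this leakage, $\delta=3/8$ and $c=130/81$, so the right-hand side of~\eqref{eq:multi} is $1+325/324>2$. That two modes can be suboptimal for large $\T/\N$ was observed earlier, with other schemes, in~\cite{Anand26}.

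\section{Conclusion and Future Work}
\label{sec:concl}

We determined the optimal rate-distortion-leakage tradeoff for asymptotically large files and any number of noncolluding servers, and also when up to half of the servers collude. With one server, random subsets of at most three sizes are optimal for every file size, and the convexity of $\sqrt{\RD}$ decides whether two consecutive sizes always suffice asymptotically. With several servers, it is optimal to mix a direct download with a perfectly private one, each at its own distortion.

The range $\N/2<\T<\N$ remains open, and Section~\ref{sec:majority} shows that further modes are needed in at least part of it. It would also be interesting to know whether the truncation argument gives tight converses for coded storage or for leakage measured by mutual information.

\appendices

\section{Proof of Theorem~\ref{thm:single}}
\label{app:single}

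Let $\beta$ be finite. Achievability is~\eqref{eq:subset}. For the converse, consider a scheme with query $Q$, $D\le\D$, and $L\le\Lk$, whose decoder depends only on $M$, $Q$, and the answer. We may assume $L=\Lk$. Indeed, appending $M$ to the query with probability $\gamma$ changes the leakage to $(1-\gamma)L+\gamma$ and leaves the rate and distortion unchanged.

Put $p(m,q)\triangleq\Prob[M=m,Q=q]$. Given $(M,Q)=(m,q)$, draw $V$ uniformly from $(0,p(m,q))$, independently of the files, and set
\[
\cI\triangleq\{m'\in[\M]\colon p(m',Q)>V\}.
\]
For a nonempty $\cS\subseteq[\M]$, let $\mu(q,\cS)$ be the Lebesgue measure of the set of $v>0$ with $\{m'\colon p(m',q)>v\}=\cS$. The density of $(M,Q,V)$ is the indicator of $0<v<p(m,q)$. Therefore,
\[
\Prob[M=m,Q=q,\cI=\cS]=\begin{cases}\mu(q,\cS)&\text{if }m\in\cS,\\0&\text{otherwise.}\end{cases}
\]
Thus, given $(Q,\cI)$, the index $M$ is uniform on $\cI$. With $w_k\triangleq\Prob[|\cI|=k]$, we also get
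\[
\sum_k\frac{w_k}{k}=\sum_q\sum_{\cS\ne\emptyset}\mu(q,\cS)=\sum_q\max_mp(m,q)=\Lk.
\]

For $w_k>0$, let $R_k$ and $\D_k$ be the rate and distortion conditioned on $|\cI|=k$. Fix a value of $(Q,\cI,\X^{[\M]\setminus\cI})$ with $|\cI|=k$. The $k\beta$ symbols of $\X^{\cI}$ are still independent with distribution $P_X$, and the answer is a prefix-coded function of them. The $k$ decoders for the indices in $\cI$ together reconstruct the whole block. Since $M$ is uniform on $\cI$, the average distortion of this reconstruction is the conditional distortion of the scheme.

Averaging over the fixed value gives a time-sharing of compressors of block length $k\beta$, with distortion $\D_k$ and expected length $\beta R_k$. Hence $R_k\ge k\RD(\D_k;k\beta)$. As $R=\sum_kw_kR_k$ and $\sum_kw_k\D_k\le\D$, this proves~\eqref{eq:single} for finite $\beta$.

The case $\beta=\infty$ follows from~\eqref{eq:finite}. The inequality there gives the lower bound, and the limit, applied to a minimizer for $\beta=\infty$, gives the upper bound. Finally, for fixed optimal $\D_k$, problem~\eqref{eq:single} is a linear program in $\bm w\ge\bm0$ with three constraints. It has an optimal vertex with at most three nonzero entries.

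\begin{remark}
The theorem extends to a nonuniform index with $P_M(1)\ge\dots\ge P_M(\M)$ and $\Lk\ge P_M(1)$. One adds to~\eqref{eq:single} the constraints
\[
\sum_{m\le j}P_M(m)\le\sum_kw_k\frac{\min\{j,k\}}{k},\qquad j\in[\M],
\]
and drops the claim about three sizes. The constraints are necessary because $M$ is uniform on $\cI$. They state that $P_M$ is majorized by the vector with entries $\sum_{k\ge m}w_k/k$. Hence $P_M$ is an average of permutations of this vector~\cite[Ch.~2]{MOA}, say under a random permutation $\sigma$. Draw $k$ according to $\bm w$, put $\cI=\sigma([k])$, and let $M$ be uniform on $\cI$. Then $M\sim P_M$, and sending $\cI$ according to its conditional distribution given $M$ achieves~\eqref{eq:subset}.
\end{remark}

\section{Proof of Theorem~\ref{thm:sqrt}}
\label{app:sqrt}

Assume a). The function $(y,l)\mapsto y^2/l$ is convex for $l>0$ and nondecreasing in $y\ge0$. Hence $\RD(\D)/l$ is jointly convex in $(\D,l)$. For each $\lambda\ge0$, the partial minimum
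\[
J_\lambda(l)\triangleq\min_{\D\ge0}\{\RD(\D)/l+\lambda\D\}=\phi(\lambda l)/l
\]
is then convex in $l$. Apart from $-\lambda\D$, the term for $(i,j)$ in~\eqref{eq:closed} is the value at $\Lk$ of the chord of $J_\lambda$ over $[1/j,1/i]$. By convexity, it is smallest for $(i,j)=(k,k+1)$. Comparing with~\eqref{eq:Psidual} gives b). Taking $\alpha\in\{0,1\}$ in b) gives c).

Assume c). Let $0<t<1$, and let $\D_1,\D_2$ satisfy $y_i\triangleq\sqrt{\RD(\D_i)}>0$. Put $\D=t\D_1+(1-t)\D_2$ and $y=ty_1+(1-t)y_2$. For a large integer $n$, let $k_i=\lceil n/y_i\rceil$ and $k=\lfloor n/y\rfloor$, and take $\M\ge\max\{k,k_1,k_2\}$. With probability $t$, request $k_1$ files at distortion $\D_1$, and otherwise request $k_2$ files at distortion $\D_2$. The leakage is
\[
\frac{t}{k_1}+\frac{1-t}{k_2}\le\frac yn\le\frac1k.
\]
So c) implies $k\RD(\D)\le tk_1y_1^2+(1-t)k_2y_2^2$. Dividing by $n$ and letting $n\to\infty$ gives $\RD(\D)/y\le y$. Thus $\sqrt{\RD}$ is convex on the interval where it is positive. It is continuous and nonincreasing, and it is zero beyond that interval, so a) follows.

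\section{Proof of Theorem~\ref{thm:multi}}
\label{app:multi}

It remains to prove the converse. Fix a finite $\beta$ and a scheme with $D\le\D$ and $L\le\Lk$. Note that $\theta\le1/2$.

For a value $u$ of $U$ with desired index $m$, let $R(u)$ and $D(u)$ be the conditional rate and distortion. By Fact~\ref{fact:rd} and data processing,
\begin{equation}\label{eq:r}
r(u)\triangleq\frac1\beta I\bigl(\X^{(m)};A_{[\N]}\bigm|U=u\bigr)\ge\RD(D(u)).
\end{equation}
For $\cB\subseteq[\N]$ and $\cS\subseteq[\M]$, define
\[
h_{\cB}(\cS)\triangleq\frac1\beta H\bigl(A_{\cB}\bigm|\X^{[\M]\setminus\cS},U=u\bigr).
\]
Since $U$ is independent of the files, $h_{\cB}$ depends on $u$ only through the queries $Q_{\cB}(u)$. We have $h_{\cB}(\emptyset)=0$. For $j\notin\cS$, the independence of the files gives
\begin{equation}\label{eq:incr}
h_{\cB}(\cS\cup\{j\})-h_{\cB}(\cS)=\frac1\beta I\bigl(\X^{(j)};A_{\cB},\X^{[\M]\setminus(\cS\cup\{j\})}\bigm|U=u\bigr).
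\end{equation}
This increment is nonnegative and nonincreasing in $\cS$. That is, $h_{\cB}$ is monotone and submodular.

Fix $\tau>0$, the same for all $u$, and let
\[
\tilde h_{\cB}(\cS)\triangleq\min\{h_{\cB}(\cS),\tau\}.
\]
The increment of $\tilde h_{\cB}$ is the minimum of~\eqref{eq:incr} and $[\tau-h_{\cB}(\cS)]_+$. Hence $\tilde h_{\cB}$ is also monotone and submodular.

\subsection{A Guessing Rule}

Fix a coalition $\cT$ and its queries. For any $j\in[\M]$, let $a_t(j)$, $1\le t\le\M$, be the average of $\tilde h_{\cT}(\cS)$ over the sets $\cS$ of size $t$ that contain $j$. Let $b_t(j)$, $0\le t\le\M-1$, be the average over the sets of size $t$ that do not contain $j$. Define
\[
f_{\cT}(j)\triangleq\sum_{t=1}^{\M-1}\theta^{\M-t}\bigl(b_t(j)-a_t(j)\bigr).
\]
This is a function of $j$ and $Q_{\cT}$ only.

\begin{lemma}\label{lem:guess}
For every coalition $\cT$, with the expectation taken over $U$,
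\[
\E\,f_{\cT}(M)\ge-c\tau\,\frac{\M L_{\cT}-1}{\M-1}.
\]
\end{lemma}

\begin{IEEEproof}
Averaged over $j$, both $a_t(j)$ and $b_t(j)$ equal the average of $\tilde h_{\cT}$ over all sets of size $t$. Hence $\sum_jf_{\cT}(j)=0$.

By monotonicity, $a_t(j)\ge b_{t-1}(j)$. The difference $b_t(j)-b_{t-1}(j)$ is the expected increment of $\tilde h_{\cT}$ at step $t$ when the elements of $[\M]\setminus\{j\}$ are added in a uniformly random order. By submodularity, it is nonincreasing in $t$. The weights $\theta^{\M-t}$, $t\in[\M-1]$, are increasing in $t$ and sum to $c$. Chebyshev's sum inequality therefore gives
\[
f_{\cT}(j)\le\sum_{t=1}^{\M-1}\theta^{\M-t}\bigl(b_t(j)-b_{t-1}(j)\bigr)\le\frac{c}{\M-1}\,b_{\M-1}(j)\le\frac{c\tau}{\M-1}.
\]
It follows that
\[
g(j)\triangleq\frac1\M\Bigl(1-\frac{\M-1}{c\tau}f_{\cT}(j)\Bigr)
\]
is a probability distribution on $[\M]$ that is determined by $Q_{\cT}$. If the coalition draws its guess from $g$, it succeeds with probability $\E\,g(M)$. This is at most $L_{\cT}$, which is the claim.
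\end{IEEEproof}

\subsection{A Bound for Each Realization of the Queries}

\begin{lemma}\label{lem:pointwise}
For every value $u$ of $U$ with desired index $m$,
\[
R(u)\ge r(u)+c\min\{r(u),\tau\}+\frac1\theta\,\E_{\cT}f_{\cT}(m).
\]
\end{lemma}

\begin{IEEEproof}
Write $r=r(u)$ and $s=\min\{r,\tau\}$, and define
\[
p(\cS)\triangleq\E_{\cT}h_{\cT}(\cS),\qquad
\tilde p(\cS)\triangleq\E_{\cT}\tilde h_{\cT}(\cS),\qquad
e\triangleq\frac{p([\M])-\tilde p([\M])}{\theta},\qquad
\eta\triangleq e-(r-s).
\]
The number $e$ measures the entropy removed by the truncation. The main step is to show that, for every $\cS\ni m$ and with $\cS'=\cS\setminus\{m\}$,
\begin{equation}\label{eq:step}
G(\cS)\triangleq\frac{\tilde p(\cS)}{\theta}-\tilde p(\cS')\ge s-\frac{\eta}{1+c}.
\end{equation}
We prove two lower bounds on $G(\cS)$, one for each sign of $\eta$.

\emph{First bound.} Put $y\triangleq h_{[\N]}(\cS')$. Then $\tilde h_{\cT}(\cS')\le y$ for every $\cT$. By~\eqref{eq:incr} with $j=m$, we also have $h_{[\N]}(\cS)\ge r+y$. Let
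\[
z_n\triangleq h_{[n]}(\cS)-h_{[n-1]}(\cS)\ge0,\qquad z(\cB)\triangleq\sum_{n\in\cB}z_n.
\]
The chain rule and the fact that conditioning reduces entropy give
\begin{equation}\label{eq:z}
z([\N])\ge r+y,\qquad h_{\cT}(\cS)\ge z(\cT).
\end{equation}
Each server lies in a fraction $\theta$ of the coalitions, so $p(\cS)\ge\theta(r+y)$. By monotonicity, $p(\cS)-\tilde p(\cS)=\E_{\cT}[h_{\cT}(\cS)-\tau]_+\le\theta e$. Therefore,
\begin{equation}\label{eq:ptilde}
\tilde p(\cS)/\theta\ge r+y-e=s+y-\eta.
\end{equation}
Since $\tilde p(\cS')\le y$, we obtain
\begin{equation}\label{eq:A}
G(\cS)\ge s-\eta.
\end{equation}

\emph{Second bound.} We claim that
\begin{equation}\label{eq:claim}
\tilde p(\cS)-\tilde p(\cS')\ge\theta s-(1-\theta)y.
\end{equation}
This is the only place where $\N\ge2\T$ is used. If $y\ge s$, the right-hand side is nonpositive because $\theta\le1/2$, and the claim follows from monotonicity.

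Suppose that $y<s$. Multiply all $z_n$ by a common factor of at most one so that $z([\N])=s+y$. The second inequality in~\eqref{eq:z} still holds. The difference $\tilde h_{\cT}(\cS)-\tilde h_{\cT}(\cS')$ is nonnegative, and since $s\le\tau$, it is at least $\min\{z(\cT),s\}-y$. Thus,
\begin{align*}
\tilde h_{\cT}(\cS)-\tilde h_{\cT}(\cS')
&\ge\bigl[\min\{z(\cT),s\}-y\bigr]_+\\
&=z(\cT)-y+[y-z(\cT)]_+-[z(\cT)-s]_+\\
&=z(\cT)-y+\bigl[z([\N]\setminus\cT)-s\bigr]_+-[z(\cT)-s]_+.
\end{align*}
As $\N-\T\ge\T$, we can draw a uniformly random subset $\cT'$ of size $\T$ from $[\N]\setminus\cT$. It has the same distribution as $\cT$, and $z(\cT')\le z([\N]\setminus\cT)$. Hence the last two terms together have a nonnegative average over $\cT$. Since $\E_{\cT}z(\cT)=\theta(s+y)$, the claim~\eqref{eq:claim} follows.

Combining~\eqref{eq:ptilde} and~\eqref{eq:claim} gives
\begin{align}
G(\cS)&=(1-\theta)\frac{\tilde p(\cS)}{\theta}+\tilde p(\cS)-\tilde p(\cS')\notag\\
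&\ge(1-\theta)(s+y-\eta)+\theta s-(1-\theta)y=s-(1-\theta)\eta.\label{eq:B}
\end{align}
Now $(1-\theta)(1+c)=1-\theta^{\M}$, so $1-\theta\le1/(1+c)\le1$. Therefore~\eqref{eq:step} follows from~\eqref{eq:A} if $\eta<0$, and from~\eqref{eq:B} if $\eta\ge0$.

\emph{Summation.} Average~\eqref{eq:step} over the sets $\cS\ni m$ of size $t$, multiply by $\theta^{\M-t}$, and sum over $t\in[\M]$. These weights sum to $1+c$. For each coalition, $b_0(m)=0$ and $a_{\M}(m)=\tilde h_{\cT}([\M])$, so
\[
\sum_{t=1}^{\M}\theta^{\M-t}\bigl(a_t(m)-\theta\,b_{t-1}(m)\bigr)=\tilde h_{\cT}([\M])-f_{\cT}(m).
\]
We obtain
\[
\frac{\tilde p([\M])-\E_{\cT}f_{\cT}(m)}{\theta}\ge(1+c)s-\eta=r+cs-e.
\]
By the definition of $e$, this says that $p([\M])/\theta\ge r+cs+\E_{\cT}f_{\cT}(m)/\theta$. Finally, the expected length of a prefix codeword is at least its entropy, and entropy is subadditive. Hence
\[
R(u)\ge\sum_{n\in[\N]}h_{\{n\}}([\M])=\frac1\theta\,\E_{\cT}\sum_{n\in\cT}h_{\{n\}}([\M])\ge\frac{p([\M])}{\theta},
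\]
which proves the lemma.
\end{IEEEproof}

\subsection{Choice of the Threshold}

Averaging Lemma~\ref{lem:pointwise} over $U$ and applying Lemma~\ref{lem:guess} gives~\eqref{eq:threshold} for every $\tau>0$. By continuity, it also holds for $\tau=0$.

If $\delta=1$, take $\tau=0$. Then~\eqref{eq:r} and Jensen's inequality give $R\ge\RD(\D)=\Psi_1(\D;1,1+c)$.

If $\delta<1$, the term subtracted in~\eqref{eq:threshold} equals $c\tau\delta$. Since $r(U)$ takes finitely many values, we can choose $\tau\ge0$ with
\[
\Prob[r(U)>\tau]\le\delta\le\Prob[r(U)\ge\tau].
\]
There are then weights $\gamma(u)\in[0,1]$ with $\E\,\gamma(U)=\delta$, such that $\gamma(u)=1$ if $r(u)>\tau$ and $\gamma(u)=0$ if $r(u)<\tau$. For every $u$,
\[
\min\{r(u),\tau\}=\gamma(u)\tau+(1-\gamma(u))\,r(u).
\]
Substituting into~\eqref{eq:threshold}, the terms in $\tau$ cancel, and
\begin{align*}
R&\ge\E[\gamma(U)r(U)]+(1+c)\,\E[(1-\gamma(U))r(U)]\\
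&\ge\delta\,\RD(\D_1)+(1-\delta)(1+c)\,\RD(\D_2).
\end{align*}
The second line follows from~\eqref{eq:r} and Jensen's inequality, with
\[
\D_1\triangleq\frac{\E[\gamma(U)D(U)]}{\delta},\qquad
\D_2\triangleq\frac{\E[(1-\gamma(U))D(U)]}{1-\delta},
\]
where $\D_1\triangleq0$ if $\delta=0$. Since $\delta\D_1+(1-\delta)\D_2=D\le\D$, we conclude that $R\ge\Psi_\delta(\D;1,1+c)$. Together with Proposition~\ref{prop:ach} and~\eqref{eq:Psidual}, this proves the theorem.

\end{document}
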